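\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sgn}{\operatorname{Sgn}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\sg}{\operatorname{sg}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\step}[1]{\bigskip\noindent\emph{#1}\par\nopagebreak\smallskip}

\title{Discontinuous dynamical systems of fractional order:\\ existence of solutions without convexification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This letter concerns the Caputo system $D_*^qx=g(x)+A\,s(x)$, where $g$ is continuous and $s$ is the componentwise sign. Filippov's regularization gives solutions by replacing the jump of each sign with the interval $[-1,1]$. We determine when this convexification is unnecessary. We assume a sector condition on $A$, which is automatic for a single relay with nonzero diagonal gain and non-integer $q$. Then a global solution in which every sign takes only the values $\pm1$ exists for all $g$ and all initial data if and only if $q>2$ or all the relays have positive diagonal gain. For linear systems with one relay of relative degree $r$, the threshold becomes $rq>2$.
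\end{abstract}

\bigskip

We study the Initial Value Problem (IVP) of \cite{Danca},
\begin{equation}\label{ivp}
D_*^qx=g(x)+A\,s(x),\qquad x^{(k)}(0)=x_0^{(k)}\quad(0\le k<q),\qquad t\ge0 .
\end{equation}
Here $q>0$, $D_*^q$ is the Caputo derivative, $A=(a_{ij})$ is a real $n\times n$ matrix and $s(x)=(\sgn x_1,\dots,\sgn x_n)^T$. The function $g:\R^n\to\R^n$ is continuous and $|g(x)|\le C(1+|x|)$. Without the growth condition, a truncation of $g$ gives local versions of our existence results.

Put $k_\gamma(t)=t^{\gamma-1}/\Gamma(\gamma)$ for $t>0$, and $I^\gamma w=k_\gamma*w$. Functions on $[0,\infty)$ are extended by zero. Let $\xi$ be the Taylor polynomial of the initial data. Write $\Sgn y=\{\sgn y\}$ for $y\neq0$ and $\Sgn0=[-1,1]$.

\begin{definition}
A \emph{Filippov solution} of \eqref{ivp} is a continuous function $x$, together with a measurable function $u$, such that
\[
x=\xi+I^q\big(g(x)+Au\big),\qquad u_j(t)\in\Sgn x_j(t)\quad\text{for a.e. }t\text{ and all }j .
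\]
It is \emph{two-valued} if $u_j(t)\in\{-1,1\}$ for a.e.\ $t$ and all $j$.
\end{definition}

Along a two-valued solution, $D_*^qx$ is almost everywhere a limit value of the original vector field. Sliding with an averaged vector field does not occur.

\begin{remark}
The existence theorem of \cite{Danca} uses Filippov's regularization \cite{Filippov} followed by a continuous approximation. After a passage to the limit, this route yields a Filippov solution. Such solutions also come from the theory of convex-valued fractional inclusions \cite{HO}; see \cite{Polyakov} for integro-differential equations. The nonconvex fractional results known to us require Lipschitz or lower semicontinuous right-hand sides \cite{HO,Cernea}, which excludes the sign. For $q=1$, nonconvex upper semicontinuous inclusions are solvable when they are cyclically monotone \cite{BCC}, also after a continuous perturbation \cite{AC}. The second-order versions put the monotonicity on the velocity \cite{Lupulescu}. For ordinary relay systems, sliding of relative degree at least three is known to be unstable \cite{Anosov,JRA}, and chattering solutions can leave it \cite{PHN}; see also \cite{Ivanov} for chattering near high-order tangencies. We know of no general existence theorem for two-valued solutions at non-integer order.
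\end{remark}

Let $J$ be the set of indices of the nonzero columns of $A$, and let $B=(a_{ij})_{i,j\in J}$. Only the $u_j$ with $j\in J$ enter the equation. Put $\theta_q=\frac\pi2\operatorname{dist}(q,2\mathbb Z)$. Our hypothesis is:
\begin{itemize}
\item[(S)] there is a real diagonal matrix $P=\operatorname{diag}(p_j)$ such that $z^*PBz\neq0$ and $|\arg(z^*PBz)|<\theta_q$ for all $z\in\mathbb C^J\setminus\{0\}$.
\end{itemize}

\begin{remark}
Condition (S) is open in $B$, passes to principal submatrices, and implies $p_ja_{jj}>0$. Suppose that $q$ is not an even integer. Then (S) holds if $B$ is symmetric and definite, with $P=\pm\mathrm{Id}$. It also holds if $B$ is triangular with nonzero diagonal entries of any signs: take $p_j=\mu^{j}/a_{jj}$ with $\mu>0$ small or large. In particular it holds if $J=\{1\}$ and $a_{11}\ne0$.
\end{remark}

Our main result follows. Part (a) is the known statement, included for completeness.

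\begin{theorem}\label{main}
Let $q>0$.
\begin{itemize}
\item[(a)] For every $A$, the IVP \eqref{ivp} has a Filippov solution on $[0,\infty)$.
\item[(b)] Assume {\rm(S)}. The IVP has a two-valued solution on $[0,\infty)$ for every $g$ and all initial data if and only if
\begin{equation}\label{cond}
q>2\qquad\text{or}\qquad a_{jj}>0\ \text{ for all }j\in J .
\end{equation}
\item[(c)] Let $q\le2$ and $a_{jj}<0$ for some $j$, with or without {\rm(S)}. There are a constant $g$ and initial data for which every Filippov solution has $u_j=\frac12$ a.e.\ on an initial interval. This IVP has no two-valued solution, and no solution with the convention $\sgn0=0$.
\end{itemize}
\end{theorem}

The threshold two matters even when $0<q<1$, because the relay may act through several equations.

\begin{corollary}\label{linear}
Let $g(x)=Mx+g_0$, and let the first column $A_1$ be the only nonzero column of $A$. Suppose that $r\ge1$ is the least integer with $\gamma_0:=(M^{r-1}A_1)_1\ne0$, and that $rq$ is not an even integer. Then \eqref{ivp} has a two-valued solution on $[0,\infty)$ for every $g_0$ and all initial data if and only if $\gamma_0>0$ or $rq>2$.
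\end{corollary}

The proof takes five steps. We construct approximations with values $\pm1$ and show that they cannot converge to a sliding motion. To obtain the corollary at the same time, Steps 1--4 treat the equation
\begin{equation}\label{volt}
x=\xi+I^q(\Phi+Au),\qquad \Phi=g(x)+K*u,\qquad u_j\in\Sgn x_j .
\end{equation}
Here $K\in L^1_{\rm loc}[0,\infty)$ is a matrix kernel, and $\xi$ is locally absolutely continuous on $[0,\infty)$ and smooth on $(0,\infty)$. The letters $c,C$ denote positive constants that may change from line to line.

\step{1. Two-valued approximations}

Let $\sg y=1$ for $y\ge0$ and $\sg y=-1$ for $y<0$.

For $q\le1$ we use the explicit scheme with step $\tau$:
\begin{equation}\label{euler}
x=\xi+I^q(\Psi+Au),\qquad \Psi(t)=\Phi(l\tau),\quad u_j(t)=\sg x_j(l\tau)\quad\text{for } l\tau\le t<(l+1)\tau .
\end{equation}

For $q>1$ we add a small positive feedback of lower order. Let
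\[
\alpha=2\quad\text{if }q>2,\qquad \alpha=(1+q)/2\quad\text{if }1<q\le2 ,
\]
so that $1<\alpha<q$. For $\varepsilon>0$ and $\tau=e^{-1/\varepsilon}$, consider
\begin{equation}\label{reg}
x=\xi+I^q[F(\cdot-\tau)],\qquad F=\Phi+Au,\qquad y=x+\varepsilon I^\alpha u,\qquad u_j=\sg y_j .
\end{equation}
This system is solved on the intervals $[l\tau,(l+1)\tau]$ in turn. On each of them $x$ is determined by the past, and $u_j$ must satisfy
\[
u_j(t)=\sg\Big(\phi(t)+\varepsilon\int_{l\tau}^tk_\alpha(t-t')u_j(t')\,dt'\Big)
\]
with a known continuous $\phi$. Since $k_\alpha\ge0$, iteration from $u_j\equiv1$ gives a nonincreasing sequence. Its limit is a solution because $\sg$ is right-continuous.

\begin{lemma}\label{limit}
There is a sequence of approximations $(x^\nu,u^\nu)$ with $\tau\to0$ such that $x^\nu\to x$ and $\Phi^\nu\to\Phi$ locally uniformly, $u^\nu\to u$ weakly$^*$ in $L^\infty$, and $(x,u)$ solves \eqref{volt} on $[0,\infty)$.
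\end{lemma}

\begin{proof}
On a bounded interval, $X(t)=\max_{[0,t]}|x^\nu|$ satisfies $X\le C+CI^qX$. The Gronwall inequality \cite[Lemma 7.1.1]{Henry} bounds $X$ independently of $\nu$. Hence $x^\nu$, $K*u^\nu$ and $\Phi^\nu$ are locally bounded and equicontinuous. A diagonal subsequence converges as stated, and the integral equation passes to the limit. In \eqref{reg} we also have $y^\nu\to x$ locally uniformly. If $x_j(t)\neq0$, then $u^\nu_j=\sgn x_j(t)$ near $t$ for large $\nu$. As $|u_j|\le1$, we get $u_j\in\Sgn x_j$ a.e.
\end{proof}

\step{2. The orders $q\le1$}

\begin{proposition}\label{low}
Let $q\le1$, and assume {\rm(S)} and \eqref{cond}. Then the limit in Lemma \ref{limit} satisfies $|u_j|=1$ a.e.\ for all $j\in J$.
\end{proposition}

\begin{proof}
We keep only the components in $J$, and note that $P>0$. Fix $T>0$. It suffices to show that $u^\nu\to u$ strongly in $L^2(0,T)$. In \eqref{euler}, $x^\nu$ is absolutely continuous, and each jump of $u_j^\nu$ has a nonnegative product with the value of $x_j^\nu$ at that time. Summation by parts gives
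\begin{equation}\label{lazy}
\int_0^Tu^\nu\cdot P\dot x^\nu\,dt\le\sum_jp_j\big(|x_j^\nu(T)|-|x_j^\nu(0)|\big).
\end{equation}

For $q=1$ we argue as in \cite{BCC}. The limit satisfies \eqref{lazy} with equality, since $u_j\dot x_j=\frac d{dt}|x_j|$ a.e. Inserting the equation, we find $\limsup\int_0^T u^\nu\cdot PBu^\nu\le\int_0^T u\cdot PBu$. This quadratic form is positive definite, so the convergence is strong.

Let $q<1$ and $\beta=1-q$. On compactly supported functions of bounded variation, $D^\beta=\frac d{dt}I^q$ has the symbol $(i\omega)^\beta$ and the Marchaud representation
\[
D^\beta\phi(t)=\frac{\beta}{\Gamma(1-\beta)}\int_0^\infty\frac{\phi(t)-\phi(t-s)}{s^{1+\beta}}\,ds ,
\]
which converges absolutely in $L^1(\R)$. For the step function $w=u^\nu\mathbf 1_{[0,T]}$, put
\[
N=\iint_{\R^2}\frac{|w(t)-w(s)|^2}{|t-s|^{1+\beta}}\,ds\,dt=c_\beta\int_\R|\omega|^\beta|\hat w|^2d\omega<\infty .
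\]
On $(0,T)$ we have $\dot x^\nu=\dot\xi+D^\beta\Psi^\nu+BD^\beta w$. Since $\beta\pi/2+\theta_q=\pi/2$, condition (S) gives $\re[(i\omega)^\beta z^*PBz]\ge c|\omega|^\beta|z|^2$. By Plancherel's theorem,
\[
\int w\cdot PB\,D^\beta w\ge cN .
\]

Given $\eta>0$, choose $\Psi_1\in C^1[0,T]$ such that $\Psi_2=\Psi^\nu-\Psi_1$ satisfies $|\Psi_2|\le\eta$ on $[0,T]$ for large $\nu$. Extend both by zero. The fixed function $D^\beta\Psi_1$ is integrable. For $\Psi_2$ we move the difference in the Marchaud formula onto $w$:
\[
\Big|\int w\cdot PD^\beta\Psi_2\Big|\le C\eta\iint\frac{|w(t)-w(s)|}{|t-s|^{1+\beta}}\,ds\,dt\le C\eta N .
\]
The last inequality holds because the components of $w$ are integers. Now \eqref{lazy} gives $(c-C\eta)N\le C_\eta$. For small $\eta$, this bounds $u^\nu\mathbf 1_{[0,T]}$ in $H^{\beta/2}(\R)$, and Rellich's theorem gives strong convergence.
\end{proof}

\step{3. An estimate for deviations from sliding when $q>1$}

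For $q>1$, testing with $\dot x$ no longer controls a positive Sobolev norm of $u$. We estimate instead the measure of the set where the switching variables are nonzero. The energy argument below uses a multiplier of Popov's type \cite{Popov}. The combination of compactness with maximal functions is in the spirit of \cite{CP}.

In this step $q>1$, and $B$ is an $m\times m$ matrix satisfying (S), with positive diagonal if $q<2$. Fix $\bar u\in(-1,1)^m$ and put $\delta=1-\max_j|\bar u_j|$. A pair $Y,V:\R\to\R^m$ is \emph{admissible} if $Y$ is continuous, $V$ is measurable, and $V_j+\bar u_j\in\Sgn Y_j$ a.e.\ for all $j$. For $a,b\ge0$ with $a+b>0$, define
\[
G(\omega)=a(i\omega)^{-q}B+b(i\omega)^{-\alpha}\,\mathrm{Id},\qquad
\sigma(r)=ar^q+br^\alpha,\qquad h(\omega)=\frac1{\sigma(1/|\omega|)} ,
\]
with principal powers. The constants in \eqref{phase}--\eqref{test} do not depend on $a,b$.

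Let $Q=\pm P$, with the sign of $\sin(q\pi/2)$. If $z^*PBz=\varrho e^{i\phi}$, then
\[
\re[(i\omega)^{1-q}z^*PBz]=\varrho|\omega|^{1-q}\sin(q\pi/2-\phi\sgn\omega).
\]
By (S), the last sine has the sign of $\sin(q\pi/2)$ and stays away from zero. Therefore
\begin{equation}\label{phase}
\re(i\omega\,z^*QGz)\ge c|\omega|\Big(a|\omega|^{-q}+b\sin\frac{\alpha\pi}2\,|\omega|^{-\alpha}\Big)|z|^2 .
\end{equation}
Indeed, for $\alpha=2$ the terms containing $b$ vanish on both sides, and for $\alpha<2$ we have $Q=P>0$. Together with $|Gz|\ge(b|\omega|^{-\alpha}-a|B||\omega|^{-q})|z|$, this gives $|Gz|\ge c|z|/h$. Thus $\Lambda=G^{-1}$ exists for $\omega\ne0$, and
\begin{equation}\label{symbol}
|\partial_\omega^k\Lambda|\le C_k|\omega|^{-k}h,\qquad|\partial_\omega^kG|\le C_k|\omega|^{-k}/h\qquad(k\ge0).
\end{equation}

Write $\Lambda(D)$ for the Fourier multiplier with symbol $\Lambda$. Let $\Delta_l$, $l\in\mathbb Z$, be smooth Littlewood--Paley projections with symbols supported in $2^{l-1}\le|\omega|\le2^{l+1}$. Let $\Lambda_l$ and $G_l$ be the kernels of $\Lambda(D)\Delta_l$ and $G(D)\Delta_l$. Integration by parts and \eqref{symbol} give, for every $N$,
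\begin{equation}\label{kernel}
\frac{|\Lambda_l(t)|}{h(2^l)}+h(2^l)\big(|G_l(t)|+2^{-l}|G_l'(t)|\big)\le \frac{C_N2^l}{(1+2^l|t|)^{N}} .
\end{equation}

If $a+b=1$, then $h\le|\omega|^\alpha$ for $|\omega|\le1$ and $|\omega|^\alpha\le h\le|\omega|^q$ for $|\omega|\ge1$. In this case the adjoint operator satisfies, for each Schwartz function $\psi$,
\begin{equation}\label{test}
|\Lambda(D)^*\psi(t)|\le\frac{C_\psi}{(1+|t|)\,\sigma(1+|t|)} .
\end{equation}
To see this, note that the high-frequency part is a Schwartz function. The dyadic pieces with $l\le0$ obey the bound for $\Lambda_l$ in \eqref{kernel}; sum them with $N>q+1$, splitting at $2^l(1+|t|)=1$. In particular, $\Lambda(D)Y$ is a tempered distribution when $Y$ is bounded.

\begin{lemma}\label{liouville}
Let $a+b=1$. If $(Y,V)$ is admissible, $|Y|\le1$ and $\Lambda(D)Y=V$ on $\R$, then $Y=0$.
\end{lemma}

\begin{proof}
We first show that there are $\lambda,c_1>0$ such that
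\begin{equation}\label{coercive}
\re\big[(\Lambda\zeta)^*(i\omega Q-\lambda)\zeta\big]+\tfrac12\lambda\delta|\zeta|^2\ge c_1(1+\omega^2)|\zeta|^2\qquad(\omega\ne0,\ \zeta\in\mathbb C^m).
\end{equation}
Put $z=\Lambda\zeta$, so that $|z|$ is comparable to $h|\zeta|$. The first term is $E=\re[z^*(i\omega Q-\lambda)Gz]$. Let $|\omega|\ge L\lambda$, where $L$ is large and independent of $\lambda$. If $\alpha<2$, then \eqref{phase} gives $E\ge c|\omega|h|\zeta|^2$. If $\alpha=2$, then $(i\omega)^{-2}=-\omega^{-2}$ gives
\[
E\ge\big[(c|\omega|-\lambda|B|)a|\omega|^{-q}+\lambda b\omega^{-2}\big]|z|^2\ge c\lambda h|\zeta|^2 .
\]
In both cases $E\ge0$, and $E$ is at least a positive multiple of $\omega^2|\zeta|^2$ when also $|\omega|\ge1$. For $|\omega|\le L\lambda\le1$ we have $E\ge-C\lambda(L\lambda)^\alpha|\zeta|^2$. A small $\lambda$ therefore gives \eqref{coercive}.

Next we localize. Since $\Delta_lY=G_l*V$, we have $\|\Delta_lY\|_\infty\le C/h(2^l)$. As $\alpha>1$, the function $Y$ is $C^1$ with bounded derivative. Let $\chi_1$ be the convolution of $(1+t^2)^{-1}$ with a nonzero, nonnegative Schwartz function whose spectrum lies in $[-1,1]$. Then $\chi_1>0$ and $|\chi_1'|\le\chi_1$. For $R\ge1$, set
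\[
\chi(t)=\chi_1(t/R),\qquad Z=\chi Y\in H^1(\R),\qquad e=\Lambda(D)Z-\chi V .
\]
We have $e=\sum_le_l$ in distributions, where $e_l=\Lambda_l*(\chi Y)-\chi(\Lambda_l*Y)$. By Minkowski's inequality and \eqref{kernel},
\[
\|e_l\|_2\le\|\chi'\|_2\,\|t\Lambda_l\|_1\|Y\|_\infty\le CR^{-1/2}\,2^{-l}h(2^l)\|Y\|_\infty .
\]
This is summable over $l\le2$ because $\alpha>1$. For $l\ge3$, the spectral condition on $\chi$ allows us to replace $Y$ in $e_l$ by $\sum_{|l'-l|\le2}\Delta_{l'}Y$. This gives $\|e_l\|_2\le CR^{-1/2}2^{-l}$. Hence $\|e\|_2\le CR^{-1/2}$.

Finally, let $\varphi_j=|Y_j|-\bar u_jY_j$, so that $\delta|Y_j|\le\varphi_j\le2|Y_j|$. Admissibility gives $V_jY_j=\varphi_j$ and $V_jY_j'=\varphi_j'$ a.e. Thus $\int\chi V_jZ_j'=-\int\chi\chi'\varphi_j$. For large $R$ it follows that
\[
\int\chi V\cdot(QZ'-\lambda Z)\le\Big(\frac CR-\lambda\delta\Big)\int\chi^2|Y|\le-\tfrac12\lambda\delta\|Z\|_2^2 ,
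\]
where we used $|Y|\le1$. Substitute $\chi V=\Lambda(D)Z-e$ and apply Plancherel's theorem and \eqref{coercive}. We get $\|Z\|_{H^1}^2\le C\|e\|_2\|Z\|_{H^1}$. Hence $\|Z\|_{H^1}\to0$ as $R\to\infty$. Since $Z\to\chi_1(0)Y$ pointwise, $Y=0$.
\end{proof}

\begin{proposition}\label{weak}
There is a constant $C$, independent of $a$ and $b$, with the following property. If $(Y,V)$ is admissible, $Y$ has compact support, and $\Lambda(D)Y=V+f$ with $f\in L^2(\R)$, then
\[
|\{Y\ne0\}|\le C\|f\|_2^2 .
\]
\end{proposition}

\begin{proof}
Put $\Omega=\{Y\neq0\}$ and define the local time scale $\rho(t)=\sigma^{-1}(|Y(t)|)$. For $0<\kappa\le1$, let
\[
W(t)=\int_\Omega\frac{|Y(s)|}{d(t,s)\,\sigma(d(t,s))}\,ds,\qquad d(t,s)=|t-s|+\rho(s)/\kappa .
\]
Since $\sigma(\mu r)\ge\mu^\alpha\sigma(r)$ for $\mu\ge1$, Fubini's theorem gives
\begin{equation}\label{tail}
\int_\R W\le\frac2\alpha\int_\Omega\frac{|Y(s)|}{\sigma(\rho(s)/\kappa)}\,ds\le2\kappa^\alpha|\Omega| .
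\end{equation}
Call $t_1$ a \emph{peak} if $\rho(t_1)>0$ and $\rho(t)\le\rho(t_1)+\kappa|t-t_1|$ for all $t$. Let $\mathcal M$ be the Hardy--Littlewood maximal operator.

\smallskip
\emph{Claim.} There are $\kappa_0,\vartheta>0$, independent of $a,b,Y,V,f$, such that for $\kappa\le\kappa_0$ and every peak $t_1$,
\[
\mathcal M(|f|^2)(t)+W(t)>\vartheta\qquad\text{whenever }|t-t_1|\le\rho(t_1).
\]

Write $\rho_1=\rho(t_1)$. The statement is invariant under the substitution
\[
Y\mapsto \frac{Y(t_1+\rho_1\,\cdot)}{\sigma(\rho_1)},\qquad (V,f)\mapsto(V,f)(t_1+\rho_1\,\cdot),\qquad(a,b)\mapsto\frac{(a\rho_1^q,\,b\rho_1^\alpha)}{\sigma(\rho_1)} .
\]
So if the claim fails, there are data indexed by $\nu$, with $a_\nu+b_\nu=1$ and $\kappa_\nu\to0$, and points $|t_\nu|\le1$, such that
\[
|Y_\nu(0)|=1,\qquad\rho_\nu(t)\le1+\kappa_\nu|t|,\qquad\mathcal M(|f_\nu|^2)(t_\nu)+W_\nu(t_\nu)\to0 .
\]
In particular $|Y_\nu(t)|\le(1+\kappa_\nu|t|)^q$, and $\int_{-R}^R|f_\nu|^2\le o(1)(1+R)$ uniformly in $R$. Decompose
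\[
Y_\nu=\Big(\mathrm{Id}-\sum_{l\ge1}\Delta_l\Big)Y_\nu+\sum_{l\ge1}G_l*(V_\nu+f_\nu).
\]
The first operator has a Schwartz kernel, and $\sum_{l\ge1}\int(1+|t|)|G_l'|\le C$ by \eqref{kernel}. Hence $Y_\nu'$ is bounded in $L^2_{\rm loc}$. Along a subsequence, $(a_\nu,b_\nu)$ converges, $Y_\nu\to Y$ locally uniformly and $V_\nu\to V$ weakly$^*$. The pair $(Y,V)$ is admissible, and $|Y|\le1=|Y(0)|$.

We pass to the limit in the equation tested against $\psi\in C_c^\infty$, using \eqref{test}. On $|t|\le1/\kappa_\nu$ we have $|Y_\nu|\le2^q$, and dominated convergence applies. On $|t|>1/\kappa_\nu$ we have $d_\nu(t_\nu,t)\le4|t|$, so this region contributes at most $CW_\nu(t_\nu)\to0$. Thus $\Lambda(D)Y=V$, which contradicts Lemma \ref{liouville}. The claim is proved.

\smallskip
Let $\mathcal E=\{\mathcal M(|f|^2)+W>\vartheta\}$. By the weak $(1,1)$ inequality for $\mathcal M$ \cite[Ch.~I]{Stein} and \eqref{tail},
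\[
|\mathcal E|\le C\|f\|_2^2+C\kappa^\alpha|\Omega| ,
\]
with $C$ independent of $\kappa$. Given $s\in\Omega$, let $t_1$ maximize $\rho(t)-\kappa|t-s|$. Then $t_1$ is a peak and $|t_1-s|\le\rho(t_1)/\kappa$. By the claim, $\mathcal E$ contains the interval of radius $\rho(t_1)$ about $t_1$, so $\mathcal M\mathbf 1_{\mathcal E}(s)\ge\kappa/2$. The weak $(1,1)$ inequality now gives
\[
|\Omega|\le C\kappa^{-1}|\mathcal E|\le C\kappa^{-1}\|f\|_2^2+C\kappa^{\alpha-1}|\Omega| .
\]
Since $\alpha>1$ and $|\Omega|<\infty$, a small fixed $\kappa$ absorbs the last term.
\end{proof}

\step{4. The orders $q>1$}

\begin{proposition}\label{high}
Let $q>1$, and assume {\rm(S)} and \eqref{cond}. Then the limit in Lemma \ref{limit} satisfies $|u_j|=1$ a.e.\ for all $j\in J$.
\end{proposition}

\begin{proof}
Suppose not. Almost every point where $|u_j|<1$ is a density point of $\{x_j=0\}$. So there is a Lebesgue point $t_0>0$ of $u$ such that
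\[
S=\{j\in J:|u_j(t_0)|<1\}\ne\emptyset ,
\]
and $t_0$ is a density point of $\{x_j=0\}$ for every $j\in S$. We shall apply Step 3 to the principal submatrix $B_S$ and the vector $\bar u=u_S(t_0)$.

\smallskip
\emph{Rescaling.} Take $r_\nu\to0$. With $t=t_0+r_\nu s$, and with $\varepsilon^\nu,\tau^\nu$ the parameters in \eqref{reg}, put
\[
y_\nu(s)=r_\nu^{-q}y_S^\nu(t),\quad w_\nu(s)=(u_S^\nu(t)-\bar u)\mathbf 1_{(-2,2)}(s),\quad\varepsilon_\nu=\varepsilon^\nu r_\nu^{\alpha-q},\quad\tau_\nu=\tau^\nu/r_\nu .
\]
Keeping the $r_\nu$ fixed and replacing the approximations by a sufficiently sparse subsequence, we may assume:
\begin{itemize}
\item[(i)] $y_\nu\to0$ in measure on $(-1,1)$, and $w_\nu\to0$ weakly in $L^2$;
\item[(ii)] $u_j^\nu(t_0+r_\nu\,\cdot)\to u_j(t_0)$ strongly in $L^2(-3,3)$ for $j\in J\setminus S$;
\item[(iii)] $\varepsilon_\nu\to0$ and $\tau_\nu\le\varepsilon_\nu^{\,\nu}$.
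\end{itemize}
In (ii), weak convergence implies strong convergence because the limit is $\pm1$.

On $[-1,1]$, system \eqref{reg} becomes
\begin{equation}\label{local}
y_\nu=\zeta_\nu+k_q*\big[B_Sw_\nu(\cdot-\tau_\nu)+\phi_\nu\big]+\varepsilon_\nu k_\alpha*w_\nu .
\end{equation}
Here $\phi_\nu$ is supported in $[-2,3]$ and tends to zero in $L^2$, by (ii) and the equicontinuity of $\Phi^\nu$. The function $\zeta_\nu$ collects the rescaled $\xi$, the integrals over rescaled times before $-2$, and the integrals from $-2$ onwards of the constants $F_S(t_0)$ and $\bar u$. For every integer $l>q$, the kernels $k_q^{(l)}$ and $k_\alpha^{(l)}$ are integrable on $(1,\infty)$. Hence $\zeta_\nu^{(l)}$ is bounded on $[-1,1]$ uniformly in $\nu$.

The convolutions in \eqref{local} tend to zero uniformly, so $\zeta_\nu\to0$ in measure. Up to polynomials of degree at most $q$, the $\zeta_\nu$ are bounded in every $C^l[-1,1]$. These polynomials are bounded in measure, hence bounded. By the Arzel\`a--Ascoli theorem, $\zeta_\nu\to0$ in every $C^l[-1,1]$.

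\smallskip
\emph{Localization.} Let $\chi\in C_c^\infty(-1,1)$ with $0\le\chi\le1$. Let $G^\nu,\Lambda^\nu$ be the symbols of Step 3 for $(a,b)=(1,\varepsilon_\nu)$. We show that
\begin{equation}\label{loc}
\Lambda^\nu(D)(\chi y_\nu)-\chi w_\nu\to0\quad\text{in }L^2(\R).
\end{equation}
In \eqref{local} we may replace $k_\gamma$ by $\eta k_\gamma$ for $\gamma=q,\alpha$, where $\eta\in C_c^\infty(\R)$ equals $1$ on $[0,4]$. The Fourier transform $E_\gamma$ of $\eta k_\gamma$ is bounded, and $E_\gamma(\omega)=(i\omega)^{-\gamma}+O(|\omega|^{-q-1})$ for $|\omega|\ge1$. The functions $\chi\zeta_\nu$ and $\chi E_q(D)\phi_\nu$ tend to zero in $H^q(\R)$. Since $|\Lambda^\nu|\le C|\omega|^q$, their contributions to \eqref{loc} vanish in the limit.

The remaining part of \eqref{loc} has the Fourier transform
\[
\frac1{2\pi}\int\big[\Lambda^\nu(\omega)\Theta^\nu(\omega')-\mathrm{Id}\big]\hat\chi(\omega-\omega')\hat w_\nu(\omega')\,d\omega',
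\qquad\Theta^\nu(\omega)=e^{-i\omega\tau_\nu}E_q(\omega)B_S+\varepsilon_\nu E_\alpha(\omega)\,\mathrm{Id}.
\]
Write $\langle\omega\rangle=1+|\omega|$. We have
\begin{equation}\label{comm}
|\Lambda^\nu(\omega)\Theta^\nu(\omega')-\mathrm{Id}|\le C\langle\omega-\omega'\rangle^{q+1}\big(\langle\omega'\rangle^{-1}+\delta_\nu\big),
\qquad\delta_\nu=\sup_{\omega}\frac{\min(1,\tau_\nu|\omega|)}{1+\varepsilon_\nu|\omega|^{q-\alpha}} .
\end{equation}
If $|\omega'|\le1$ or $|\omega-\omega'|\ge|\omega'|/2$, this follows from the boundedness of $\Theta^\nu$ and from $|\Lambda^\nu|\le C|\omega|^q$. Otherwise, apply \eqref{symbol} to the two terms of
\[
\Lambda^\nu(\omega)\big(\Theta^\nu-G^\nu\big)(\omega')+\big(\Lambda^\nu(\omega)-\Lambda^\nu(\omega')\big)G^\nu(\omega') .
\]
Splitting at $|\omega|=\tau_\nu^{-1/2}$ gives $\delta_\nu\le\tau_\nu^{1/2}+\varepsilon_\nu^{-1}\tau_\nu^{(q-\alpha)/2}$, which tends to zero by (iii). By \eqref{comm} and Young's inequality, the remaining part has $L^2$ norm at most $C(\|w_\nu\|_{H^{-1}}+\delta_\nu\|w_\nu\|_2)$. This tends to zero by (i) and Rellich's theorem, which proves \eqref{loc}.

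\smallskip
\emph{Contradiction.} The pair $Y_\nu=\chi y_\nu$, $V_\nu=w_\nu\mathbf 1_{\{\chi>0\}}$ is admissible. By \eqref{loc},
\[
\Lambda^\nu(D)Y_\nu-V_\nu=(\chi-1)V_\nu+o(1)\quad\text{in }L^2 .
\]
Proposition \ref{weak} gives
\[
\limsup_\nu|\{Y_\nu\ne0\}|\le C|\{0<\chi<1\}| ,
\]
with $C$ independent of $\chi$. On the other hand, fix $j\in S$. In \eqref{reg}, $u_j^\nu$ equals $1$ unless $y_j^\nu<0$, and then it equals $-1$. The weak convergence in (i) therefore gives
\[
\liminf_\nu|\{Y_\nu\ne0\}|\ge\tfrac12(1-\bar u_j)\,|\{\chi>0\}| .
\]
The two bounds are incompatible when $\chi=1$ on a large enough part of $(-1,1)$.
\end{proof}

\step{5. Sliding is unavoidable up to order two}

\begin{lemma}\label{forced}
Let $L=k_\gamma+k_\gamma*L_1$, where $e^{-\mu t}L_1\in L^1(0,\infty)$ for some $\mu$. Assume that $0<\gamma<2$, or that $\gamma=2$ and $L_1=0$. If $z=L*(\frac12-v)$ and $v\in\Sgn z$ a.e.\ on $[0,T]$, then $v=\frac12$ a.e.\ on $[0,T]$.
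\end{lemma}

\begin{proof}
Put $w=(\frac12-v)\mathbf 1_{[0,T]}$, extend $z$ as $L*w$, and let $\varphi=|z|-z/2\ge0$. A tilde denotes the Laplace transform. We have $\tilde L(s)=s^{-\gamma}(1+\tilde L_1(s))$, and $\tilde L_1\to0$ uniformly as $\re s\to\infty$. Take $\mu>0$ large.

If $\gamma<1$, then $\re\tilde L>0$ on the line $\re s=\mu$. By Plancherel's theorem,
\[
\frac1{2\pi}\int\re\tilde L(\mu+i\omega)\,|\tilde w(\mu+i\omega)|^2d\omega=\int_0^Te^{-2\mu t}wz\,dt=-\int_0^Te^{-2\mu t}\varphi\,dt\le0 .
\]
Hence $w=0$. If $\gamma\ge1$, then $\re(s\tilde L(s))>0$ on that line. Moreover $z$ is locally Lipschitz, $z(0)=0$, and $wz'=-\varphi'$ a.e.\ on $[0,T]$. The same argument applies to
\[
\int_0^Te^{-2\mu t}wz'\,dt=-e^{-2\mu T}\varphi(T)-2\mu\int_0^Te^{-2\mu t}\varphi\,dt\le0 .\qedhere
\]
\end{proof}

We can now assemble the results.

\begin{proof}[Proof of Theorem \ref{main}]
Part (a) is Lemma \ref{limit} with $K=0$.

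For (c), take $x_j(0)=0$ and $x_i(0)=1$ for $i\ne j$, with zero initial velocity if $q>1$. Take $g$ constant with $g_j=\frac12|a_{jj}|-\sum_{i\ne j}a_{ji}$. On an initial interval, $u_i=1$ for $i\neq j$, and so $x_j=|a_{jj}|I^q(\frac12-u_j)$. Lemma \ref{forced} gives $u_j=\frac12$ there.

In (b), sufficiency follows from Propositions \ref{low} and \ref{high}, after setting $u_j=\sg x_j$ for $j\notin J$. Necessity follows from (c), since (S) implies $a_{jj}\neq0$ for $j\in J$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{linear}]
For a given $u_1$, the linear system has the unique solution
\[
x=\sum_{l\ge0}M^lI^{lq}\big(\xi+I^q(g_0+A_1u_1)\big).
\]
Its first component is
\[
x_1=\xi_*+I^{rq}(\gamma_0u_1+K*u_1),\qquad K=\sum_{l\ge1}(M^{r-1+l}A_1)_1\,k_{lq} .
\]
Here $\xi_*$ is a finite sum of terms $t^k\psi_k(t^q)$ with $\psi_k$ entire, and $e^{-\mu t}K\in L^1$ for $\mu^q>|M|$. This is a scalar equation \eqref{volt} of order $rq$, and it satisfies (S). Propositions \ref{low} and \ref{high} give sufficiency. If $\gamma_0<0$ and $rq<2$, take zero initial data and $g_0=-A_1/2$. Lemma \ref{forced}, with $L_1=K/\gamma_0$, gives $u_1=\frac12$.
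\end{proof}

\begin{remark}
i) For $q>2$, two-valued solutions cannot in general be replaced by solutions with $\sgn0=0$. Consider $D_*^qx=1-u$, $u\in\Sgn x$, with zero data. Any solution is nondecreasing, so its zero set is an initial interval. We have $u=1$ on that interval by the equation, and afterwards because $x>0$. Thus the only Filippov solution is $x=0$, $u=1$.\\
ii) We do not know how far (S) can be weakened. In particular, part (b) says nothing about even integer orders.
\end{remark}

As a first example, take a system of Sprott type with $0<q<1$ and $d\neq0$:
\[
D_*^qx_1=x_2,\qquad D_*^qx_2=x_3,\qquad D_*^qx_3=-x_1-x_2-px_3+b_0+d\sgn x_1 .
\]
Here $r=3$ and $\gamma_0=d$. For $q\ne\frac23$, Corollary \ref{linear} shows that two-valued solutions exist for all $b_0$ and all initial values exactly when $d>0$ or $q>\frac23$.

The discontinuous Chua system of \cite{Danca} is
\[
D_*^qx_1=-2.57x_1+9x_2+3.87\sgn x_1,\qquad D_*^qx_2=x_1-x_2+x_3,\qquad D_*^qx_3=-px_2 .
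\]
It has $J=\{1\}$ and $a_{11}=3.87>0$. By Theorem \ref{main}, it has a global two-valued solution for all initial data whenever $q$ is not an even integer. For $0<q<1$ one can say more.

\begin{proposition}
Let $0<q<1$, $J=\{1\}$ and $a_{11}>0$. For every initial value, \eqref{ivp} has a solution on $[0,\infty)$ such that $x_1$ has finitely many zeros in each bounded interval. It therefore solves the IVP whatever value is assigned to $\sgn0$.
\end{proposition}

\begin{proof}
Start with $u_1=\sgn x_1(0)$, or with $u_1=\sg g_1(x_0)$ if $x_1(0)=0$. Then $u_1x_1>0$ for small $t>0$. Continue with constant $u_1$ by Peano's theorem for Volterra equations, and reverse $u_1$ at the successive zeros $0<t_1<t_2<\dots$ of $x_1$. As in Lemma \ref{limit}, all these continuations are bounded and equicontinuous on bounded intervals. Put $t_0=0$ and $d_l=t_l-t_{l-1}$.

Fix $T$ and let $t_l\le T$ with $l\ge1$. By symmetry, assume that $u_1$ changes from $-1$ to $1$ at $t_l$. Let $\psi=g_1(x)+a_{11}$. For $0<d\le d_l$, the continuation with $u_1=1$ satisfies
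\[
x_1(t_l+d)=I^q\psi(t_l+d)-I^q\psi(t_l)+a_{11}\int_0^{t_l}\big[k_q(t_l-s)-k_q(t_l+d-s)\big](1-u_1(s))\,ds .
\]
The integrand is nonnegative, and its integral over $(t_l-d,t_l)$ equals $2(2-2^q)d^q/\Gamma(1+q)$. The increment of $I^q\psi$ is $o(d^q)$, uniformly for $t_l\in[t_1,T]$. Indeed, $\psi$ is the sum of a uniformly small function and a function with controlled $C^1$ norm. The first contributes a small multiple of $d^q$, and the second contributes $O(d)$.

Hence there is $d_*=d_*(T)>0$ such that $x_1(t_l+d)>0$ for $0<d\le\min(d_l,d_*)$. So each reversal is consistent with the sign of $x_1$, and $d_{l+1}\ge\min(d_l,d_*)$. Only finitely many zeros lie in $[0,T]$.
\end{proof}

\end{document}
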